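\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Model Checking on Interpretations of Any Dimension\\of Monadically Dependent Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that first-order model checking is fixed-parameter tractable on every class that is interpretable in a monadically dependent class. Interpretations are taken in full generality: an element of the output is an equivalence class of tuples. The resulting classes are usually not monadically dependent, and the algorithm sees neither the preimage nor the tuples. It is deterministic and non-uniform, using one integer of advice that depends on the class and the sentence. It computes no decomposition. Instead, it finds witnesses for quantifiers by sampling from distributions with a bounded number of parameters.
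\end{abstract}

\section{Introduction}

Many algorithmic problems can be written as sentences of first-order logic. They are then all solved by one algorithm for the \emph{model checking problem}: given a structure $H$ with $n$ elements and a sentence $\phi$, does $H$ satisfy $\phi$? Brute force takes time $n^{O(|\phi|)}$. A class is \emph{tractable} if time $f(\phi)\cdot n^c$ suffices on its members, with $c$ independent of $\phi$.

Nowhere dense classes are tractable~\cite{gks}. To reach dense classes, Gajarsk\'y et al.~\cite{perspective} asked whether tractability is preserved by first-order interpretations, and confirmed this for interpretations of classes of bounded degree. Bonnet et al.~\cite{bonnet} did so for classes of bounded local cliquewidth. Structurally nowhere dense and monadically stable classes followed~\cite{dms,stable}. Very recently, Dreier, M\"ahlmann and Toru\'nczyk~\cite{dmt} proved that all monadically dependent graph classes are tractable. Unless $\mathrm{FPT}=\mathrm{AW}[*]$, no other hereditary graph class is~\cite{flipbreak}.

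A class $\CC$ of finite relational structures is \emph{monadically dependent} if every formula $\phi(\bar x;\bar y)$, possibly with extra unary predicates, has bounded VC-dimension on all colorings of members of $\CC$. Equivalently, $\CC$ does not transduce all graphs~\cite{bs}.

The interpretations in these works are \emph{simple}: each vertex of the output is a vertex of the input. Simple interpretations preserve monadic dependence, so for them the question is now settled on hereditary classes. The usual notion of interpretation in logic is more general.

\paragraph*{Interpretations.}
Let $\Gamma$ be a finite relational signature. An \emph{interpretation} $\mathsf I$ \emph{of dimension} $d$ consists of formulas defining, in a structure $G$, a set $V\subseteq G^d$, an equivalence relation on $V$, and a relation on the equivalence classes for each symbol of $\Gamma$. The output $\mathsf I(G)$ is the resulting structure on the set of equivalence classes. A class $\DD$ \emph{interprets in} $\CC$ if, for some $\mathsf I$, each member of $\DD$ is isomorphic to some $\mathsf I(G)$ with $G\in\CC$.

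Line graphs, the standard graph products and token graphs are obtained in this way. Already for $d=2$ monadic dependence is lost, since the Cartesian product of two stars has a subdivided biclique as an induced subgraph. Model checking on such a class becomes $\mathrm{AW}[*]$-hard once vertices may be deleted or colored. So the hereditary theory does not apply. If $G$ and the tuples were given, we could translate $\phi$ and work in $G$. However, the input is only the abstract structure $\mathsf I(G)$, in which the coordinates need not be definable.

\begin{question}\label{q}
Is every class that interprets in a tractable hereditary class tractable?
\end{question}

We know of no published result on this question for $d\ge2$.

\paragraph*{Main result.}
We give a positive answer, for non-uniform tractability.

\begin{theorem}[Main result]\label{main}
For all $d$ and $\Gamma$ there are a constant $c$ and a deterministic algorithm $\mathcal A$ that, given an $n$-element $\Gamma$-structure $H$, a sentence $\phi$ and an integer $m$, runs in time $f(\phi,m)\cdot n^c$ and has the following property. If $\DD$ interprets in a monadically dependent class in dimension $d$, then for every $\phi$ there is $m_0$ such that $\mathcal A(H,\phi,m)$ decides $H\models\phi$ for all $H\in\DD$ and $m\ge m_0$.
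\end{theorem}

Together with~\cite{flipbreak}, this gives the following.

\begin{corollary}\label{cor}
Assume $\mathrm{FPT}\ne\mathrm{AW}[*]$. Every class that interprets, in any dimension, in a tractable hereditary graph class is non-uniformly tractable.
\end{corollary}

The algorithm of~\cite{dmt} is uniform, whereas we do not show how to compute $m_0$. Apart from this, and from the value of $c$, the tractability results above are covered by the case $d=1$. Our proof uses neither Gaifman locality nor merge-width. Its one input from recent structure theory is almost linear neighborhood complexity~\cite{nc}.

We outline the proof in Section~\ref{s:outline} and carry it out in Sections~\ref{s:dim}--\ref{s:alg}. Section~\ref{s:disc} discusses related ideas and open problems.

\section{Proof outline}\label{s:outline}

An algorithm can afford to tabulate functions of $D$ variables, for a constant $D$. It can also afford to evaluate a quantifier by trying $n^{\eps}$ samples from a tabulated distribution. Closing under both operations yields a countable family of \emph{tables}. We show that this suffices: whenever $\exists y\,\psi(\bar a,y)$ holds, some tabulated distribution, indexed by at most $d$ entries of $\bar a$, produces a witness with probability at least $n^{-\eps}$.

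\paragraph*{Two dimensions.}
We work in an ultraproduct and measure sets by their exponent in base $n$. The \emph{hidden dimension} $\delta(w/A)$ is the exponent of the set of elements that have the type of $w$ over $A$ in the preimage $G$. The \emph{visible dimension} $\rho(w/A)$ is the exponent of the smallest set containing $w$ that tables can describe from a few elements of $A$. Their difference is the \emph{deficiency}. If it is small, sampling finds elements like $w$.

Monadic dependence makes $\delta$ very simple (Section~\ref{s:dim}). On tuples of length at most $D$, the function $\rho$ inherits this simplicity (Section~\ref{s:vis}). The difficulty lies with longer tuples, which could form rare configurations that no table detects.

\paragraph*{Removing one parameter at a time.}
Call a move in the evaluation game \emph{cheap} if its deficiency is infinitesimal. We show that the outcome of the game with cheap moves does not change when an arbitrary element $y$ is added to the parameters. It follows that all witnesses can be chosen cheap.

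To remove $y$, we exchange it with an almost independent copy, by a strategy that fixes all elements independent from a few copies of $y$. Section~\ref{s:swap} finds such a strategy when no rare configuration is present. That the strategy exists is itself a sentence, and its quantifiers range only over elements that depend on these copies. We apply the same argument to this sentence, to show that it survives in the presence of the other parameters (Section~\ref{s:wit}). An element has only $d$ coordinates, so after $d+1$ steps the quantifiers range over the empty set. This recursion occurs only in the proof, so the growth of the quantifier rank costs nothing.

\section{Dimension in monadically dependent classes}\label{s:dim}

Fix a monadically dependent class $\CC$, an interpretation $\mathsf I$ of dimension $d$, and $G_i\in\CC$ such that $H_i=\mathsf I(G_i)$ has $n_i\to\infty$ elements. Choose a representing tuple for each element of $H_i$, and let $S_i\subseteq G_i$ consist of their entries. Thus $|S_i|\le dn_i$. Let $M$ be a nonprincipal ultraproduct of the structures $(G_i,S_i,H_i)$ with their quotient maps, and write $n,S,H$ for the corresponding ultraproducts. Countable families of internal sets with the finite intersection property have a common point; we call this \emph{saturation}.

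All elements considered lie in $S\cup H$, and all parameter sets are finite. Juxtaposition denotes union or concatenation. A \emph{representative} of $a\in H$ is a tuple in $S^d$ whose class is $a$.

\subsection{Coarse dimension}

For an internal set $X$, let $\delta(X)$ be the standard part of $\log_n|X|$. Let $\delta(a/B)$ be the infimum of $\delta(X)$ over the $B$-definable sets $X$ containing the tuple $a$. For a single element it is at most $1$. We call $\delta$ \emph{continuous} if, for every formula $\phi(\bar x,\bar y)$, the value $\delta(\phi(M,\bar b))$ is a continuous function of $\tp(\bar b)$.

\begin{lemma}
After adding countably many unary predicates to the $G_i$, $\delta$ is continuous.
\end{lemma}
\begin{proof}
Consider $\phi(x,\bar y)$ with $x$ ranging over $S$, rationals $t,\eps>0$, and $K>|\bar y|/\eps$. Put each element of $S_i$ into a set $P$ independently with probability $n_i^{-t}$. By a union bound, with probability $1-o(1)$ the following holds for all $\bar b$. The formula $\phi(x,\bar b)$ has fewer than $K$ solutions in $P$ if it has at most $n_i^{t-\eps}$ solutions, and at least $K$ if it has at least $n_i^{t+\eps}$. Add such a $P$ for every $(\phi,t,\eps)$, and repeat $\omega$ times. This gives continuity for one variable over $S$.

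Let $f(x,\bar y)$ be a bounded internal function whose standard part is continuous in the type. Split its domain into finitely many definable pieces on which $f$ is almost constant. We see that $\log_n\sum_x n^{f(x,\bar y)}$, with the sum taken over a definable subset of $S$, is continuous too. Iterating this handles tuples from $S$. Finally, a sum over $H$ is a sum over representatives, each weighted by the inverse of the number of representatives of its class.
\end{proof}

We fix this expansion. For $f$ as in the proof, the same splitting gives, up to standard parts,
\begin{equation}\label{laplace}
\log_n\sum_{y\in H}n^{f(A,y)}=\max_{w\in H}\big(f(A,w)+\delta(w/A)\big).
\end{equation}
We use two standard facts~\cite{hru}, \cite[Section~2]{bb}. First, $\delta(ab/B)=\delta(a/Bb)+\delta(b/B)$. Second, a countable decreasing intersection of internal sets of dimension at least $s$ contains, for any $B$, a tuple $a$ with $\delta(a/B)\ge s$.

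Put $I(a;b/B)=\delta(a/B)-\delta(a/Bb)$. This obeys the usual rules for mutual information. If it is zero, $a$ is \emph{independent} from $b$ over $B$. By the second fact, any $a$ can be replaced by a tuple of the same type over $B$ that is independent from a given set over $B$.

\subsection{Single vertices}

\begin{fact}[\cite{nc}]\label{f:nc}
In a monadically dependent graph class, for every $\eps>0$, the vertices of a graph have $O(|A|^{1+\eps})$ distinct neighborhoods in any nonempty vertex set $A$.
\end{fact}

Transductions with copying preserve monadic dependence. So the same bound holds for the number of $\Delta$-types of single vertices of $G_i$ over $A$, where $\Delta$ is any finite set of formulas $\phi(x,z)$ with parameters.

\begin{lemma}\label{l:copy}
Let $B$ be a set and $\kappa>0$.
\begin{enumerate}
\item[(a)] For $v\in S$ there is $v_0$ with $\tp(v_0/B)=\tp(v/B)$ and $I(v;v_0/B)\le\kappa$, such that $\tp(v/Bz)=\tp(v_0/Bz)$ for all $z\in S$ with $I(z;vv_0/B)<\kappa$.
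\item[(b)] For a tuple $a$ from $S$ there is $a_0$ with $I(a;a_0/B)\le\kappa$, such that $\tp(a/BZ)=\tp(a_0/BZ)$ for all $Z\subseteq S$ with $I(Z;aa_0/B)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), put $a=v$, enumerate the formulas $\phi_j(x,z)$ over $B$ with $z$ a single variable, and let $\lambda_j=\kappa$. In (b), enumerate all formulas $\phi_j(\bar x,\bar z)$ over $B$, and let $\lambda_j=\kappa2^{-j}/d_j$, where $d_j\ge1$ bounds the VC-dimension of $\phi_j$.

For each $j$ and each nonempty $B$-definable set $X$ of tuples $\bar z$, choose $n^{\lambda_j}\log^2n$ random members of $X$. We may assume that any two tuples which agree on $\phi_j$ over this sample disagree on at most $n^{-\lambda_j}|X|$ members of $X$.

Agreement on finitely many samples is an equivalence relation with at most $n^{\kappa+o(1)}$ classes. This follows from Fact~\ref{f:nc} in (a), and from the Sauer--Shelah lemma in (b). By Cauchy--Schwarz and saturation, there are two realizations $a',a_0$ of $\tp(a/B)$ that agree on all samples and satisfy $\delta(a'a_0/B)\ge2\delta(a/B)-\kappa$. If $\phi_j(\cdot,Z)$ distinguishes them, then $\delta(Z/Ba'a_0)\le\delta(X)-\lambda_j$ for every $B$-definable $X\ni Z$. Thus $I(Z;a'a_0/B)\ge\lambda_j$. These properties depend only on $\tp(a'a_0/B)$, so we may take $a'=a$.
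\end{proof}

\begin{lemma}\label{l:chain}
For $u\in S$ and all $A,A'$ we have $\delta(u/AA')=\min(\delta(u/A),\delta(u/A'))$.
\end{lemma}
\begin{proof}
Replace each element of $H$ in $AA'$ by a representative that is independent from everything else over it. This changes none of the three values. By induction, it now suffices to refute
\[\delta(u/Bvv')+\eta<\min(\delta(u/Bv),\delta(u/Bv'))\]
for $v,v'\in S$ and $\eta>0$.

Let $\alpha=I(v;v'/B)$. Take $v_0$ from Lemma~\ref{l:copy}(a) with $\kappa=\alpha+\eta$, independent from $uv'$ over $Bv$. Then $I(v';vv_0/B)=\alpha$, so $\tp(v_0/Bv')=\tp(v/Bv')$ and $I(v_0;v'/B)=\alpha$. Put $B'=Bv_0$. We obtain $I(v;v'/B')=0$ and $I(v_0;u/Bv')\le\eta$. Therefore
\[\delta(v/B'v'u)<\delta(v/B')\quad\text{and}\quad\delta(v'/B'vu)<\delta(v'/B').\]
By continuity, some $\phi(x,x',y)\in\tp(vv'u/B')$ has the following property. Every set $\phi(M,x',y)$ has dimension below $\delta(v/B')$, and every set $\phi(x,M,y)$ has dimension below $\delta(v'/B')$.

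Take independent realizations $v_1,\dots,v_m$ of $\tp(v/B'v')$, and then independent realizations $v'_1,\dots,v'_m$ of $\tp(v'/B'v_1\dots v_m)$. These $2m$ elements are jointly independent over $B'$. Choose $u_{ij}$ satisfying $\phi(v_i,v'_j,u_{ij})$ and independent from all of them over $B'v_iv'_j$. If $k\ne i$, then $\delta(v_k/B'v'_lu_{ij})=\delta(v/B')$, so $\phi(v_k,v'_l,u_{ij})$ fails. The case $l\ne j$ is symmetric.

By coloring a subset of the $u_{ij}$ with $P$, the formula $\exists y\,(P(y)\wedge\phi(x,x',y))$ defines any $m\times m$ bipartite graph. As $m$ is arbitrary, this contradicts monadic dependence.
\end{proof}

\subsection{Elements of the interpreted structure}

\begin{lemma}\label{l:D}
The following hold for elements, tuples and sets from $H$.
\begin{enumerate}
\item[(D1)] For every element $w$ and set $A$ there is $b\subseteq A$ with $|b|\le d$ and $\delta(w/A)=\delta(w/b)$.
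\item[(D2)] If $B\subseteq B'$, then $I(a;Z/B')\le d|a|\max_{z\in Z}I(a;z/B)$.
\item[(D3)] Suppose that $B_iY_i\subseteq B_j$ and $I(Y_j;Y_i/B_i)=0$ for $1\le i<j\le d+1$. Then no element $w$ has $I(w;Y_i/B_i)>0$ for all $i$.
\item[(D4)] For all $\kappa>0$ and $\ell$ there is $\nu>0$ with the following property. For every $B$ and every $\ell$-tuple $a$ there is $a_0$ with $I(a;a_0/B)\le\kappa$, such that $\tp(a/BZ)=\tp(a_0/BZ)$ whenever $I(z;aa_0/B)\le\nu$ for all $z\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a representative $\bar u$ of $a$ is independent from a set $F$ over $a$, then $I(a;A/B)=I(\bar u;A/B)$ for all $A,B\subseteq F$. We use such representatives. For a single coordinate $u$, Lemma~\ref{l:chain} gives
\begin{equation}\label{e:max}
I(u;Z/B')=\max_{z\in Z}\,\max\big(0,\ \delta(u/B')-\delta(u/z)\big)\le\max_{z\in Z}I(u;z/B).
\end{equation}
Expanding $\bar u$ one coordinate at a time yields (D1) and (D2).

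For (D3), suppose that $w$ is a counterexample. By~\eqref{e:max}, for each $i$ some coordinate $u$ of $w$ has $I(u;Y_i/B_i)>0$. One coordinate serves two indices $i<j$. Then $\delta(u/Y_j)<\delta(u/B_j)\le\delta(u/B_i)$, so also $I(u;Y_j/B_i)>0$. Hence
\[I(Y_i;Y_j/B_i)\ge I(u;Y_i/B_i)+I(u;Y_j/B_i)-I(u;Y_iY_j/B_i)>0,\]
because by~\eqref{e:max} the last term is the maximum of the first two. This is a contradiction.

For (D4), let $\bar u$ represent $a$, and let $0<\nu<\kappa'=\kappa/(d\ell+1)$. Apply Lemma~\ref{l:copy}(a) with $\kappa'$ to each $u_i$. Choose the resulting $u^1_i$ independent from $\bar u$ and the earlier choices over $Bu_i$. Put $B_1=B\bar u^1$. Apply Lemma~\ref{l:copy}(b) with $\kappa'$ to $\bar u$ over $B_1$. This gives $\bar u^0$, which represents a tuple $a_0$, and $I(a;a_0/B)\le\kappa$.

Let $Z$ be as in (D4). We may assume that $Z$ is independent from $\bar u\bar u^0\bar u^1$ over $Baa_0$. Take independent representatives of its elements. Each of their coordinates $v$ has $I(v;\bar u\bar u^0\bar u^1/B)<\kappa'$, so
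\[\delta(v/Bu_i)=\delta(v/Bu^1_i)=\delta(v/Bu^0_i).\]
Lemma~\ref{l:chain} gives $I(v;\bar u\bar u^0/B_1)=0$. By~\eqref{e:max}, these coordinates are jointly independent from $\bar u\bar u^0$ over $B_1$, and the choice of $\bar u^0$ finishes the proof.
\end{proof}

\section{The types that an algorithm can see}\label{s:vis}

From now on all elements are in $H$. Let $r\ge2$ bound the arities in $\Gamma$, and set
\[D=(d+1)(d+4)+3\cdot2^dr.\]
A tuple is \emph{short} if its length is at most $D$.

\begin{definition}\label{d:terms}
\emph{Terms} denote bounded real functions on tuples of an $n$-element $\Gamma$-structure. Each term has a \emph{cost}.
\begin{enumerate}
\item[(i)] Rational constants and indicators of atomic formulas, including equalities, have cost $0$.
\item[(ii)] Terms are closed under sums, maxima, rational multiples and substitution of variables. The cost is the largest cost of an argument.
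\item[(iii)] If $f$ has cost at most $1$ and at most $D$ free variables, then $f$ and $\bigoplus_yf:=\log_n\sum_yn^{f}$ are \emph{tables}. A table is a term of cost $0$.
\item[(iv)] A table $g(\bar u,y)$ defines a probability distribution $\pi_g(y\mid\bar u)$ proportional to $n^{g(\bar u,y)}$. Let $\alpha>0$ be rational, and let $f$ be a term truncated to $[-\alpha,0]$. Then $\log_n\sum_y\pi_g(y\mid\bar u)\,n^{f}$ is a term, of cost $\operatorname{cost}(f)+\alpha$.
\end{enumerate}
\end{definition}

In $M$ we take standard parts. Every term is then a continuous function of the type. For $0<\beta\le1$, write $A\equiv^\beta A'$ if the tuples $A$ and $A'$ agree on all terms of cost below $\beta$. On short tuples this does not depend on $\beta$, and we write $A\equiv A'$.

Fix a tuple $A$, finitely many terms and $\eta>0$. Using (ii), we can build a \emph{peak} at $A$. This is a term $p\le0$ with $p(A)=0$, such that $p\le-2$ wherever one of the given terms differs by more than $\eta$ from its value at $A$.

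\begin{lemma}\label{l:short}
If $A\equiv A'$ and $|A|<D$, then for every $w$ there is $w'$ with $Aw\equiv A'w'$ and $\delta(w'/A')\ge\delta(w/A)$.
\end{lemma}
\begin{proof}
For a peak $p$ at $Aw$, the table $\bigoplus_yp$ has the same value at $A$ and $A'$. By~\eqref{laplace}, some $w'$ satisfies $p(A'w')+\delta(w'/A')\ge\delta(w/A)$. Then $p(A'w')>-2$ and $\delta(w'/A')\ge\delta(w/A)$. Now use saturation.
\end{proof}

For short $A$, let $\rho(A)$ be the maximum of $\delta(A')$ over $A'\equiv A$. It is attained, by saturation. Call $A$ \emph{generic} if $\delta(A)=\rho(A)$. By Lemma~\ref{l:short}, subtuples of generic tuples are generic, and
\[\rho(Aw)-\rho(A)=\max\{\delta(w'/A): Aw'\equiv Aw\}.\]
So on the subtuples of a short tuple, $\rho$ coincides with $\delta$ on a generic realization. In particular, \emph{$\rho$ satisfies (D1)--(D3) on short tuples}.

For arbitrary $A$, define $\rho(w/A)$ as the minimum of $\rho(bw)-\rho(b)$ over $b\subseteq A$ with $|b|\le d$. By (D1), this equals $\rho(Aw)-\rho(A)$ when $Aw$ is short. The identity
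\[\rho(u/A)+\rho(w/Au)=\rho(w/A)+\rho(u/Aw)\]
involves at most $4d+2$ elements, so it holds for all $A$. Thus the chain rule extends $\rho$ to all finite sets. We define $I_\rho$ from $\rho$ as $I$ was defined from $\delta$.

The \emph{deficiency} is $\df(a/A)=\rho(a/A)-\delta(a/A)$. It is nonnegative and obeys the chain rule. If $A\subseteq A'$ and $a$ is independent from $A'$ over $A$, then $\df(a/A')\le\df(a/A)$. A set of any size is \emph{generic} if its deficiency over $\emptyset$ is $0$. On subsets of a generic set, $\rho=\delta$.

\begin{lemma}\label{l:kernel}
For short $bw$ and $\eta>0$ there is a table $g\le0$ with $g(b,w)=0$ and $\bigoplus_yg(b,y)\le\rho(w/b)+\eta$.
\end{lemma}
\begin{proof}
Otherwise, apply~\eqref{laplace} to all peaks at $bw$. Saturation then gives $w'$ with $bw'\equiv bw$ and $\delta(w'/b)\ge\rho(w/b)+\eta$, which is impossible.
\end{proof}

\begin{lemma}[Transport]\label{l:transport}
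If $A\equiv^\beta A'$ and $\df(a/A)<\beta$, then there is $a'$ with $\df(a'/A')\le\df(a/A)$ and $Aa\equiv^{\beta-\df(a/A)}A'a'$.
\end{lemma}
\begin{proof}
By induction, assume that $a$ is a single element $w$. Let $p$ be a peak at $Aw$ of cost below $\beta-\df(w/A)$. Choose a rational $\alpha>\df(w/A)$ with $\operatorname{cost}(p)+\alpha<\beta$, and truncate $p$ at $-\alpha$. Choose $b\subseteq A$ with $|b|\le d$ and $\rho(w/A)=\rho(w/b)$. By Lemma~\ref{l:kernel} there is a table $g$ such that $s=\bigoplus_yg(b,y)$ satisfies $\delta(w/A)-s>-\alpha$.

The term obtained from $g$ and $p$ by (iv) is at least $\delta(w/A)-s$ at $A$, hence also at $A'$. Let $b'\subseteq A'$ correspond to $b$. By~\eqref{laplace}, some $w'$ satisfies
\[p(A'w')+g(b',w')+\delta(w'/A')\ge\delta(w/A).\]
So $\delta(w'/A')\ge\delta(w/A)$. Moreover $g(b',w')+\delta(w'/A')\le s$, and so $p(A'w')>-\alpha$. Saturation finishes the proof, since $\rho$ is determined by the $\equiv$-classes of short subtuples.
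\end{proof}

\begin{lemma}\label{l:generic}
Let $J$ be generic. For every element $w$ there is $w'$ such that $Jw'$ is generic and $Jw\equiv^1Jw'$. For every tuple $a$ with $\df(a/J)\le\frac12$ there is $a'$ such that $Ja'$ is generic and $Ja\equiv^{1/2}Ja'$.
\end{lemma}
\begin{proof}
Choose $b\subseteq J$ by (D1) with $\delta(w/J)=\delta(w/b)$. Then $\df(J/bw)\le\df(J/b)=0$. Take a generic $b^*w^*\equiv bw$. Transport $J$ to obtain a generic $J^*w^*\equiv^1Jw$, and then transport $w^*$ from $J^*$ to $J$. For tuples, alternate this step with Lemma~\ref{l:transport}.
\end{proof}

\section{Moving an element while fixing independent ones}\label{s:swap}

Throughout this section, \emph{tuples that occur together in a statement form a generic set}, and quantifiers are restricted accordingly. Thus $I=I_\rho$. We write $a\approx_Ba'$ for $Ba\equiv^{1/2}Ba'$.

Two operations preserve this convention. Generic extensions can be transported along $\approx$, without loss. Also, if $Ba$ and $F\supseteq B$ are generic, we can \emph{move} $a$, keeping its type over $B$, so that it is independent from $F$ over $B$. Then $Fa$ is generic. Consequently, all notions below are invariant under $\approx$, and auxiliary tuples can be added to a statement or dropped from it.

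Put $O_\lambda(e/B)=\{z:I(z;e/B)\le\lambda\}$. We say that $a$ and $a'$ \emph{agree on} a set $O$ over $B$ if $a\approx_{BZ}a'$ for all finite $Z\subseteq O$. They are \emph{$\nu$-near} over $B$ if they agree on $O_\nu(aa'/B)$.

Nearness is transitive and passes to corresponding subtuples. To see this, move $Z$ to be independent, over $Baa'$, from the other tuples involved.

\begin{lemma}\label{l:near}
For all $\kappa>0$ and $\ell$ there is $\nu=\nu(\kappa,\ell)>0$ such that, over any $B$, every $\ell$-tuple $a$ is $\nu$-near to some $a'$ with $I(a;a'/B)\le\kappa$.
\end{lemma}
\begin{proof}
Assume $\kappa\le\frac12$, and take $\nu$ and $a_0$ from (D4). The set $Baa_0$ need not be generic, but $\df(a_0/Ba)\le\kappa$. Lemma~\ref{l:generic} gives a generic $Baa'\equiv^{1/2}Baa_0$, and $I(a;a'/B)\le\kappa$.

Given $Z'\subseteq O_\nu(aa'/B)$, transport it to $Z$ with $\df(Z/Baa_0)=0$. Each $z\in Z$ has $I(z;aa_0/B)\le I_\rho(z;aa_0/B)\le\nu$. So $\tp(a/BZ)=\tp(a_0/BZ)$, and therefore $a\approx_{BZ'}a'$.
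\end{proof}

A tuple $c\subseteq O$ \emph{$\eta$-captures} $a$ in $O$ over $B$ if $I(z;a/Bc)\le\eta$ for all $z\in O$. Such a $c$ exists for every $\eta>0$: keep adding violating elements, each of which lowers $\delta(a/Bc)$ by more than $\eta$.

\begin{lemma}\label{l:ext}
Let $e$ be a nonempty subtuple of $x$, and let $x,x'$ agree on $O_\lambda(e/B)$ over $B$. Let $w$ be an element. Let $0<\kappa\le\lambda/2$, $0<\mu\le\lambda/(2d|e|)$ and $\nu=\nu(\kappa,|xw|)$. Suppose that $c$ $(\nu/d)$-captures $xw$ in $O_\mu(e/B)$ over $B$. Let $s$ be $\nu$-near to $xw$ over $Bc$, with $I(s;xw/Bc)\le\kappa$.

Then there is $w'$ with $xw\approx_{Bcs}x'w'$. For every such $w'$, the tuples $xw$ and $x'w'$ agree on $O_\mu(e/B)$ over $B$.
\end{lemma}
\begin{proof}
By (D2), $I(cs;e/B)\le d|e|\mu+\kappa\le\lambda$. So $x\approx_{Bcs}x'$, and $w'$ exists by transport. Both $xw$ and $x'w'$ are $\nu$-near to $s$ over $Bc$, hence to each other.

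Let $z\in O_\mu(e/B)$. Then $I(z;xw/Bc)\le\nu/d$. Transport $z$ to $z^\circ$ with $xwz^\circ\approx_{Bc}x'w'z$. Since $xz^\circ\approx_Bx'z\approx_Bxz$ and $e\subseteq x$, also $z^\circ\in O_\mu(e/B)$. Hence
\[I(z;x'w'/Bc)=I(z^\circ;xw/Bc)\le\nu/d.\]
By (D2), $z\in O_\nu(xwx'w'/Bc)$. The claim follows from nearness.
\end{proof}

Consider the Ehrenfeucht--Fra\"iss\'e game played from a pair $(x,x')$, in which all moves keep the position generic. By Lemma~\ref{l:ext}:
\begin{quote}
$(*)$ If $e$ is a subtuple of both $x$ and $x'$, and they agree on $O_\lambda(e/B)$, then Duplicator can maintain agreement on $O_{\lambda/(2d|e|)^j}(e/B)$ for $j$ rounds.
\end{quote}
Given $B$ and $Y$, write $x\sim_jx'$ if Duplicator can maintain agreement on $O_0(Y/B)$ over $B$ for $j$ rounds. This relation is symmetric and passes to subtuples. It is transitive, by composing strategies and moving the intermediate tuples.

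\begin{lemma}[Main lemma]\label{l:swap}
Let $By$ be generic, $j\in\mathbb N$ and $\gamma>0$. There is a $4$-tuple $Y$, with $BY$ generic and all entries $\approx_By$, that contains $y$ and an element $y^-$ such that
\[I(y;y^-/B)\le\gamma\quad\text{and}\quad y^-\sim_jy.\]
\end{lemma}
\begin{proof}
Let $\kappa=\gamma/(d^2+2)$. Take $y_0$ that is $\lambda$-near to $y$ over $B$, with $I(y;y_0/B)\le\kappa$ and $0<\lambda\le\kappa$. Let $\mu=\lambda/(2d+1)$. Let $c$ be a nonempty tuple that $(\nu(\kappa,2)/d)$-captures $y_0y$ in $O_\mu(y_0/B)$ over $B$.

Informally, $c$ holds the part of $y$ that is not shared with $y_0$. We construct $y_1$ by exchanging this part, and $y_2$ by resampling the rest. The relation $\sim_j$ will refer to $Y=yy_0y_1y_2$. We use only that $O_0(Y/B)\subseteq O_0(yy_0/B)$.

\emph{An almost independent copy of $c$.}
Let $\nu=\nu(\mu,|yc|)$, and let $\eta>0$ be sufficiently small in terms of $\nu,d,j$ and $|c|$. Let $g$ $\eta$-capture $yc$ in $O_\mu(y/B)$ over $B$. Let $s'$ be $\nu$-near to $yc$ over $Bg$, with $I(s';yc/Bg)\le\mu$. Move $gs'$ to be independent from $y_0$ over $Byc$. By (D2),
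\[I(gs';y/B)\le(d+1)\mu\quad\text{and}\quad I(gs';y_0/By)\le I(c;y_0/By)\le d\mu.\]
So $gs'\subseteq O_\lambda(yy_0/B)$, and hence $y\approx_{Bgs'}y_0$. Transport $c$ to $c'$ with $yc\approx_{Bgs'}y_0c'$, independent from $y$ over $By_0gs'$. Then $c$ and $c'$ are $\nu$-near over $Bg$, and
\begin{equation}\label{e:yc}
I(y;c'/B)\le I(y;y_0gs'/B)\le d\kappa.
\end{equation}
The tuple $g$ also $\eta$-captures $y_0c'$ in $O_\mu(y_0/B)$. As $c\subseteq O_\mu(y_0/B)$, we get $I(z;c'/Bg)\le\eta$ for all $z\in c$. The two capturing properties and (D2) also give
\begin{equation}\label{e:out}
O_0(yy_0/B)\subseteq O_{d\eta}(cc'/Bg).
\end{equation}

\emph{Exchanging $c$ and $c'$.}
Let $Z\subseteq O_\nu(cc'/Bg)$. Take $c''\approx_{Bgc}c'$ independent from $c'Z$ over $Bgc$. The tuples $c,c',c''$ are pairwise $\nu$-near over $Bg$. By (D2), each entry of one of them has mutual information at most $d^2\eta\le\nu$ with the other two, over $Bg$. Also $Z\subseteq O_\nu(cc'c''/Bg)$. Hence, over $BgZ$,
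\[cc'\approx c''c'\approx c''c\approx c'c.\]
Apply $(*)$ over $Bg$ to $x=cc'$, $x'=c'c$ and $e=cc'$. By~\eqref{e:out} and the choice of $\eta$, Duplicator maintains agreement on $O_0(yy_0/B)$ for $j+1$ rounds. Let $y_1$ be her answer to $y$. Then $y\sim_jy_1$, and by~\eqref{e:yc},
\[I(y_1;c/B)=I(y;c'/B)\le d\kappa.\]

\emph{Resampling the rest.}
Apply Lemma~\ref{l:ext} with $e=x=x'=y_0$, $w=y$, our $\kappa,\mu,c$, and $2\kappa$ in place of $\lambda$. Choose $s$ independent from $y_1$ over $Bcy_0y$. Choose $y_2\approx_{Bcsy_0}y$ independent from $y_1$ over $Bcsy_0$. Then $y_0y$ and $y_0y_2$ agree on $O_\mu(y_0/B)$. By $(*)$ we have $y\sim_jy_2$, so $y_1\sim_jy_2$. Finally,
\[I(y_2;y_1/B)\le I(y_2;y_0/B)+I(c;y_1/By_0)+I(s;y_1/Bcy_0)\le\kappa+d^2\kappa+\kappa=\gamma.\]
Since $y_2\approx_By$, we can transport $Y$ so that $y_2$ becomes $y$. The image of $y_1$ is $y^-$.
\end{proof}

\section{Witnesses of small deficiency}\label{s:wit}

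We drop the convention of Section~\ref{s:swap}. Our goal is the following.

\begin{theorem}\label{t:wit}
Let $\psi$ be a $\Gamma$-formula with $H\models\exists y\,\psi(A,y)$, and let $\eta>0$. There is $w$ with $H\models\psi(A,w)$ and $\df(w/A)<\eta$.
\end{theorem}

Regard $H$ and $\mathbb R$ as one structure, equipped with $\delta$, $\rho$, equality of types, and $\equiv^\beta$ with $\beta$ as an argument. Pass to a nonprincipal ultrapower of this structure. All earlier statements about tuples of fixed length remain true, and now there are positive infinitesimals.

A tuple $a$ is \emph{cheap} over $P$ if $\df(a/P)$ is zero or infinitesimal. If $P\subseteq P'\subseteq P''$, then $P''$ is cheap over $P$ exactly when both steps are cheap. Write $P\simeq P'$ if $P\equiv^\beta P'$ for some $\beta$ infinitely close to $1$. By Lemma~\ref{l:transport}, cheap extensions can be transported along $\simeq$.

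\subsection{Evaluation with cheap moves}

A \emph{context of depth} $t\le d+1$ consists of tuples $B_i,Y_i$ for $1\le i\le t$, of the following form. With $C_0=\emptyset$, we have $B_i=C_{i-1}b_i$ and $C_i=B_iY_i$, where $|b_i|\le d$ and $|Y_i|=4$. Moreover $Y_j\subseteq O_i$ for $i<j$, where
\[O_i=\{z:I_\rho(z;Y_i/B_i)=0\}.\]
Let $Z_t$ be the set of elements lying in all of $O_1,\dots,O_t$, and $X_t$ the set of elements lying in none of them. Thus $X_0=Z_0=H$. By (D2) and (D3) for $\rho$, we have $X_{d+1}=\emptyset$.

A \emph{$t$-formula} is a first-order formula built from relations $R(\bar x)$ of arity at most $r_t=2^tr$ whose truth depends only on the $\equiv$-class of $C_t\bar x$. For a finite set $P\supseteq C_t\bar a$ we define $P\Vdash\phi(\bar a)$. Relations and Boolean connectives have their usual meaning, $\forall$ abbreviates $\neg\exists\neg$, and
\[P\Vdash\exists w\,\psi(\bar a,w)\iff Pw\Vdash\psi(\bar a,w)\text{ for some $w\in X_t$ that is cheap over $P$.}\]

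\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(a)] The relation $\Vdash$ is invariant under $\simeq$, applied to $P$ together with the context.
\item[(b)] If $P'\supseteq P$ is cheap over $P$, then $P\Vdash\phi(\bar a)$ if and only if $P'\Vdash\phi(\bar a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are proved by induction on $\phi$. Part (a) follows from transport. For (b), a witness that is cheap over $P'$ is cheap over $P$. Conversely, by (a), a witness that is cheap over $P$ can be chosen independent from $P'$ over $P$, and is then cheap over $P'$. In both cases $P'w$ is cheap over $Pw$.
\end{proof}

\begin{lemma}\label{l:remove}
Fix a context of depth $t$. Let $Ay\subseteq Z_t$ and $P\supseteq C_tA$. Suppose that $P$ is cheap over $C_tA$ and that $Py$ is cheap over $C_tAy$. Then, for every $t$-formula $\phi$ and $\bar a\subseteq P$,
\[P\Vdash\phi(\bar a)\iff Py\Vdash\phi(\bar a).\]
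\end{lemma}
\begin{proof}
We use downward induction on $t$ and, for fixed $t$, induction on $\phi$. For $t=d+1$ there is nothing to prove, because $X_t$ is empty. Let $t\le d$ and $\phi=\exists w\,\psi$, where $\psi$ has quantifier rank $j$.

If $w$ is cheap over both $P$ and $Py$, then $Pw$ satisfies the hypotheses of the lemma, so the induction hypothesis applies to $Pw$ and $\psi$. A witness over $P$ can be chosen independent from $y$ over $P$, and is then cheap over both sets. This proves the forward implication.

Conversely, let $w\in X_t$ be cheap over $Py$, with $Pyw\Vdash\psi(\bar a,w)$. It suffices to find such a witness that is also cheap over $P$.

\emph{The next context.}
Choose $b\subseteq P$ with $|b|\le d$ and $\rho(y/P)=\rho(y/b)$, and put $B=C_tb$. Fix an infinitesimal $\gamma>0$. Apply Lemma~\ref{l:swap}, with $j+1$ rounds and this $\gamma$, to a generic $B^*y^*\equiv By$. We need agreement only on sets of size at most $r_t$, so the lemma transfers to the ultrapower. Let $Y^*$ be the result. By Lemma~\ref{l:short} and independence, there is a tuple $Y$, containing $y$ and $y^-$, with
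\[BY\equiv B^*Y^*\quad\text{and}\quad\delta(Y/Pyw)=\rho(Y/By).\]
Every entry of $Y$ is equivalent to $y$ over $B$, so it lies in $Z_t$. Hence $(B,Y)$ extends the context to depth $t+1$. Write $O=O_{t+1}$ and $Q=PwY$.

We have $\rho(Y/P)=\rho(y/B)+\rho(Y/By)=\rho(Y/B)$, so $P\subseteq O$. In particular $A\subseteq Z_{t+1}$. The set $Q$ is cheap over $Py$, hence over $C_tAy$, and hence over $C_{t+1}A$. Also $I_\rho(Y;Pw/By)=0$, which gives
\begin{equation}\label{e:w}
I_\rho(w;y^-/B)\le\gamma.
\end{equation}

For tuples of equal length at most $r_t$, let $E(x,x')$ say that $BxZ\equiv Bx'Z$ for all $Z\subseteq O$ with $|Z|\le r_t$. By Lemma~\ref{l:short} and the choice of $D$, this depends only on the $\equiv$-class of $C_{t+1}xx'$. Let $\Psi_0(x,x')$ say that $E$ holds for all pairs of corresponding subtuples of length at most $r_t$. Define the $(t+1)$-formulas
\[\Psi_{i+1}(x,x')=\Psi_0(x,x')\ \wedge\ \forall v\,\exists v'\,\Psi_i(xv,x'v')\ \wedge\ \forall v'\,\exists v\,\Psi_i(xv,x'v').\]

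\begin{claim}\label{c:one}
$Q\Vdash\Psi_{j+1}(y^-,y)$.
\end{claim}
\begin{proof}
First work in the context given by $B^*Y^*$. We show by induction on $i$ that if $J=B^*Y^*xx'$ is generic and $x\sim_ix'$, then $J\Vdash\Psi_i(x,x')$.

To check $E$ on a pair of subtuples, we may replace $Z$ by an equivalent tuple over $B^*Y^*$ and these subtuples, so that $JZ$ is generic. This gives $\Psi_0$.

Next let $v\in X_{t+1}$ be cheap over $J$. By Lemmas~\ref{l:generic} and~\ref{l:basic}(a), we may assume that $Jv$ is generic. Let $v'$ be Duplicator's answer. It lies in $X_t$, as it is equivalent to $v$ over $B^*$. It does not lie in $O$, since otherwise agreement on $\{v'\}$ would give $v=v'$. So $v'\in X_{t+1}$, and the induction hypothesis applies. Moves on the other side are symmetric.

By Lemma~\ref{l:basic}(a), we obtain $C_{t+1}\Vdash\Psi_{j+1}(y^-,y)$. By Lemma~\ref{l:remove} for depth $t+1$, we can add the elements of $A$ to $C_{t+1}$ one at a time. Finally, $Q$ is cheap over $C_{t+1}A$.
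\end{proof}

\begin{claim}\label{c:two}
Let $Q'\Vdash\Psi_i(x,x')$ and $Z\subseteq O\cap Q'$. For every $t$-formula $\chi$ of quantifier rank at most $i$, we have $Q'\Vdash\chi(x,Z)$ if and only if $Q'\Vdash\chi(x',Z)$.
\end{claim}
\begin{proof}
We use induction on $\chi$, and apply Lemma~\ref{l:basic}(b) freely. For relations, the claim follows from $\Psi_0$. Let $v\in X_t$ be a cheap witness for an existential quantifier. If $v\in O$, add it to $Z$ and use it on both sides. Otherwise $v\in X_{t+1}$, and $\Psi_i$ provides a cheap $v'$ with $Q'vv'\Vdash\Psi_{i-1}(xv,x'v')$.
\end{proof}

\emph{The new witness.}
If $w\in O$, let $w'=w$. Otherwise, Claim~\ref{c:one} gives $w'\in X_{t+1}$, cheap over $Q$, with $Qw'\Vdash\Psi_j(y^-w,yw')$. Since $\bar a\subseteq O$, Claim~\ref{c:two} and Lemma~\ref{l:basic}(b) give $Pyw'\Vdash\psi(\bar a,w')$. Moreover $By^-w\equiv Byw'$.

In both cases $w'$ is cheap over $Py$, and $I_\rho(w';y/B)\le\gamma$; in the second case this follows from~\eqref{e:w}. Choose $b'\subseteq P$ with $|b'|\le d$ and $\rho(w'/Py)=\rho(w'/b'y)$. Applying (D2) to a short tuple gives
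\[I_\rho(w';y/P)\le I_\rho(w';y/Bb')\le d\gamma.\]
Therefore $\df(w'/P)\le\df(w'/Py)+d\gamma$, and $w'$ is cheap over $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wit}]
Apply Lemma~\ref{l:remove} with $t=0$ and $A=P$. It shows that $P\Vdash\phi(\bar a)$ does not depend on $P\supseteq\bar a$. Any true witness can be added to $P$, and it then has deficiency $0$. By induction, $\Vdash$ therefore coincides with truth for $\Gamma$-formulas.

So every true existential formula has a cheap witness, and in particular a witness of deficiency below $\eta$. The latter is a first-order statement, so it also holds before taking the ultrapower.
\end{proof}

We now return to $M$.

\begin{corollary}\label{c:sample}
If $H\models\exists y\,\psi(A,y)$ and $\eta>0$, then there are a table $g$ and $b\subseteq A$ with $|b|\le d$ such that $\psi(A,H)$ has probability at least $n^{-\eta}$ under $\pi_g(\cdot\mid b)$.
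\end{corollary}
\begin{proof}
Take a witness $w$ with $\df(w/A)<\eta/4$, and $b$ with $\rho(w/A)=\rho(w/b)$. Take $g$ from Lemma~\ref{l:kernel} for $\eta/4$. By continuity, $w$ lies in an $A$-definable set of witnesses on which $g(b,\cdot)\ge-\eta/4$. This set has dimension at least $\delta(w/A)$.
\end{proof}

\section{Model checking on interpretations}\label{s:alg}

Random sampling evaluates the terms of Definition~\ref{d:terms} directly. To obtain a deterministic algorithm, we show that one seed of logarithmic length serves all formulas.

\subsection{Sampling with a short seed}

Embed the universe in a field of size $2^k\in[n,2n)$, identified with $\{0,\dots,2^k-1\}$. For an affine map $h$ of this field and $t\in[0,1]$, let
\[T_{h,t}=\{y:h(y)<2^kn^{-t}\}.\]
For random $h$, elements fall into $T_{h,t}$ pairwise independently, with a probability $p_t\in[n^{-t},2n^{-t}]$. Call $h$ \emph{good} for $(X,t)$ if $|X\cap T_{h,t}|$ is within $\sqrt{p_t|X|\log n}$ of $p_t|X|$. By Chebyshev's inequality, all but a $1/\log n$ fraction of the maps are good. In $M$, a good $h$ satisfies $\delta(X\cap T_{h,t})\le\max(0,\delta(X)-t)$, with equality if $\delta(X)>t$.

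Zuckerman's sampler~\cite{zuck} estimates the density of any subset of $\{0,1\}^{2k}$ to within $1/\log n$, with failure probability $n^{-d-3}$. It uses $O(d\log n)$ random bits and polylogarithmically many samples. So a \emph{seed} of this length efficiently specifies a polylogarithmic list $L$ of affine maps.

In $M$, \emph{almost all} means all but an infinitesimal fraction. Call a seed \emph{good} if almost all $h\in L$ are good for $(X,t)$, whenever $t$ is rational and $X\subseteq H$ is definable with at most $d+2$ parameters from $H$. For a fixed formula and $t$, a union bound shows that at most a $1/n$ fraction of the seeds fails. By saturation, every internal set containing half of the seeds contains a good one.

\begin{lemma}\label{l:hash}
Fix a good seed. Let $X\subseteq H$ be definable over any finite $A\subseteq H$, let $t\in[0,1]$ be rational, and let $\eta>0$. For almost all $h\in L$:
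\begin{enumerate}
\item[(a)] $\delta(X\cap T_{h,t})\le\max(0,\delta(X)-t)+\eta$;
\item[(b)] if $\delta(X)>t$, then $\delta(X\cap T_{h,t})\ge\delta(X)-t-\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (D1) and saturation, $X$ is covered by finitely many sets of dimension at most $\delta(X)+\eta$, each definable with $d$ parameters. This gives (a).

For (b), take $w\in X$ and $b\subseteq A$ with $|b|\le d$ and $\delta(X)=\delta(w/A)=\delta(w/b)$. Apply (D4) to $w$ over $b$, with $\kappa<\min(\eta,\delta(X)-t)$. Choose the resulting $w_0$ independent from $A$ over $bw$. Then $I(A;ww_0/b)=0$, so $w_0\in X$. Put $s=\delta(w/bw_0)\ge\delta(X)-\kappa>t$.

Suppose that $w'\notin X$ realizes $\tp(w/bw_0)$. Then some $z\in A$ has $I(z;w'w_0/b)>\nu$, so $\delta(w'/bw_0z)<s-\nu$. By saturation there is a $bw_0$-definable set $W\ni w$ such that $W\setminus X$ is covered by finitely many sets of dimension below $s-\nu$, each definable with $d+2$ parameters. Let $h$ be good for $W$ and for these sets. Then $W\cap T_{h,t}$ has dimension at least $s-t$, while its part outside $X$ has dimension below $s-t$.
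\end{proof}

Given a table $g$, a tuple $b$ and $\alpha>0$, put $t(y)=\max(0,-\alpha-\log_n\pi_g(y\mid b))$ and
\[T(g,\alpha,b,h)=\{y: t(y)\le1,\ y\in T_{h,t(y)}\}.\]
These sets are precomputed from the computed values of $g$. We evaluate a term of type (iv) as the median, over $h\in L$, of
\begin{equation}\label{e:est}
\max\Big(-\alpha,\ \log_n\sum_{y\in T(g,\alpha,b,h)}\pi_g(y\mid b)\,n^{f+t(y)}\Big).
\end{equation}
We skip $h$ if its set has more than $n^{\alpha+\eps}$ elements. All other operations are carried out directly, to precision $1/\log n$. For each table, choose $\eps$ so small that these excesses add up to at most $\frac12$. The table is then computed in time $O(n^{D+2})$, with a constant depending on the table.

\begin{lemma}\label{l:eval}
With a good seed, every term is computed in $M$ with infinitesimal error. Moreover, let $X$ be definable with parameters from $H$, with probability at least $n^{-\alpha/2}$ under $\pi_g(\cdot\mid b)$. Then, for almost all $h$, the set $T(g,\alpha,b,h)$ meets $X$ and has at most $n^{2\alpha}$ elements.
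\end{lemma}
\begin{proof}
We use induction on terms; only (iv) needs an argument. Fix $\eta>0$. Split $H$ into finitely many definable pieces $W$ on which $f$ and $\ell=\log_n\pi_g(\cdot\mid b)$ vary by at most $\eta$. We calculate up to $O(\eta)$, and write $T=T(g,\alpha,b,h)$.

The contribution of $W$ to the true sum has exponent $f+\ell+\delta(W)$. Its contribution to~\eqref{e:est} has exponent $f+\ell+t+\delta(W\cap T)$. By Lemma~\ref{l:hash}, for almost all $h$ there are three cases.
\begin{itemize}
\item If $\ell>-\alpha$, then $t=0$ and $W\subseteq T$, so the exponents agree.
\item If $\delta(W)>t$, they agree by Lemma~\ref{l:hash}.
\item Otherwise both are at most $-\alpha$.
\end{itemize}
The true value is at least $-\alpha$, so the estimate is correct. Since $\ell+\delta(W)\le0$, we also have $\delta(W\cap T)\le\alpha$. Thus almost no $h$ is skipped.

For the last statement, let the pieces respect $X$. Some piece $W\subseteq X$ has $\ell+\delta(W)\ge-\alpha/2$. It falls under one of the first two cases, so it meets $T$.
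\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an effective enumeration of the tables. Write $\phi$ in prenex form with $q\ge1$ quantifiers. If $n\le m$, use brute force. Otherwise, do the following for each of the $n^{O(d)}$ seeds, and return the majority answer.
\begin{enumerate}
\item Compute the first $m$ tables.
\item Evaluate $\phi$ recursively. At a quantifier with current assignment $A$, try only the elements of those sets $T(g,\frac1{2q},b,h)$ that have size at most $n^{1/q}$. Here $g$ ranges over the computed tables, $b$ over the tuples from $A$ of length at most $d$, and $h$ over $L$.
\end{enumerate}
The recursion has at most $n\,(\log n)^{O(q)}$ leaves, up to a factor depending on $\phi$ and $m$. The total time is therefore $f(\phi,m)\cdot n^{D+O(d)}$.

Suppose that $m_0$ does not exist for some $\DD$ and $\phi$. Then there are $m_i\to\infty$ and $H_i\in\DD$ on which the algorithm errs, and $|H_i|>m_i$. Form $M$ from preimages of the $H_i$. At least half of the seeds give the wrong answer, so some good seed does. Fix such a seed.

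By Lemma~\ref{l:eval}, every table of standard index is computed with infinitesimal error. By Corollary~\ref{c:sample} and Lemma~\ref{l:eval}, every true existential formula has a witness among the elements tried. Applied to negations, this also gives a counterexample to every false universal formula. By induction, every subformula of $\phi$ is evaluated correctly at every assignment. This is a contradiction.
\end{proof}

\section{Discussion}\label{s:disc}

\paragraph*{Related ideas.}
The coarse dimension $\delta$ is due to Hrushovski~\cite{hru}. Lemma~\ref{l:copy} is a form of the packing argument for set systems~\cite{haussler}. Lemma~\ref{l:chain} is a quantitative relative of the triviality of finite satisfiability and of forking in monadically dependent theories~\cite{bl,chernikov}.

The idea of comparing two vertices by a game played only where they differ comes from the differential games of Gajarsk\'y, Gorsky and Kreutzer~\cite{diff}. Short lists of candidate witnesses appear in Dvo\v r\'ak's weak guidance systems~\cite{dvorak}. Section~\ref{s:alg} uses the median-of-averages technique~\cite{bgg}.

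As in~\cite{bonnet}, we never reverse the interpretation, and we use dependence to replace information about the preimage by information available in the input. The algorithm of~\cite{dmt} instead runs along a decomposition of almost bounded merge-width. Hereditary classes with such decompositions are monadically dependent, so that route is closed for $d\ge2$.

\paragraph*{Limits of the result.}
Heredity cannot be dropped from Corollary~\ref{cor}. Graphs padded with exponentially many isolated vertices form a tractable class, and this class interprets all graphs without isolated vertices. The preimage in Theorem~\ref{main} may be colored freely. The output may not, as products of stars show.

Our proof gives no bound on $m_0$, and its exponent $c$ is exponential in $d$. We leave open whether the advice can be removed, and whether $c$ can be made linear in $d$.

\paragraph*{Beyond monadic dependence.}
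After Section~\ref{s:dim}, the proof uses only continuity of $\delta$ and (D1)--(D4). It thus applies to any class whose ultraproducts have expansions with these properties. Vector spaces over a fixed finite field violate (D2) and are nevertheless tractable. So are finite fields, which are not even dependent~\cite{braunfeld}. A natural next question is whether every class of finite dp-rank is tractable.

\end{document}
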